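\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Pe}{\mathbb P}
\newcommand{\B}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\Omin}{\mathbb O}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{\sf Chains of Hecke curves and multiplicities of generalized theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and consider the moduli space of vector bundles of rank $r$ with fixed determinant on $C$. We ask how many Hecke curves are needed to join two general points, and how singular a generalized theta divisor can be. Hwang and Kebekus treated these questions in rank two. We prove, for every rank, degree, and curve, that all secant varieties of the variety of Hecke tangents at a very stable bundle have the expected dimension. It follows that the required number of Hecke curves is exactly $\ell=\lceil (r^2-1)(g-1)/(2r-1)\rceil$, and that a divisor of level $k$ has multiplicity at most $k\ell$ at a very stable bundle. For every semistable principal bundle under a simple, simply connected group, we obtain the corresponding statements up to an additive constant which does not depend on the genus. For the symplectic groups, the resulting multiplicity bound has the best possible leading term.
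\end{abstract}

\tableofcontents

\section*{Introduction}

This paper deals with two related problems on moduli spaces of bundles over a curve: measuring distances by means of rational curves, and bounding the singularities of divisors.

We begin with some history. On a principally polarized abelian variety $(A,\Theta)$ of dimension $g$, a divisor in $|k\Theta|$ has multiplicity at most $kg$ at every point. This is due to Koll\'ar \cite{Ko} for $k=1$ and to Ein and Lazarsfeld \cite{EL} in general. The non-abelian counterpart of the Jacobian of a curve $C$ is the moduli space $\SU_C(r,\Lambda)$ of semistable vector bundles of rank $r$ with determinant $\Lambda$. It is a Fano variety of Picard number one \cite{DN} and of dimension
$$
n=(r^2-1)(g-1).
$$
Its effective divisors are the \emph{generalized theta divisors}. On a Fano variety, one may bound multiplicities by joining points with chains of rational curves, as in Nadel's work \cite{Na}. The shorter the chains are, the better is the bound.

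On $\SU_C(r,\Lambda)$, the natural curves for this purpose are the \emph{Hecke curves} of Narasimhan and Ramanan \cite{NR2}. The following is known about them.
\begin{itemize}
\item For $g\ge 4$, they are the rational curves of minimal degree through a general point (Sun \cite{Su}).
\item Their tangent directions at a general point form a projective variety whose dual is the discriminant of the Hitchin map (Hwang and Ramanan \cite{HR}).
\item Hwang and Kebekus \cite{HK} related chains of minimal rational curves on a Fano manifold to the secant varieties of the variety of their tangents. In rank two, they used this to compute the length of the chains of Hecke curves and to bound multiplicities at a general point.
\item Also in rank two, Cheltsov and Ross \cite{CR} recently combined Hecke curves with the absence of nilpotent Higgs fields in order to control orders of vanishing.
\end{itemize}
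To our knowledge, the length of the chains has remained undetermined in higher rank. The Hecke curves through a point sweep out a variety of dimension at most $2r-1$, so that at least $n/(2r-1)$ of them are needed. One has to decide whether so few suffice.

We will show that they do, for all $r\ge2$, all $\Lambda$, and all curves of genus $g\ge 2$. The starting point may be any \emph{very stable} bundle, i.e., any stable bundle without non-zero nilpotent Higgs fields. The tasks are the following:
\begin{itemize}
\item to compute the dimensions of all secant varieties of the variety of Hecke tangents at a very stable bundle,
\item to estimate these dimensions at an arbitrary semistable bundle, for an arbitrary simple structure group,
\item to translate the answers into statements on chains and on divisors.
\end{itemize}

Here is the idea for the first task. A hyperplane in the tangent space of the moduli space is given by a Higgs field. If it touches the variety of Hecke tangents in $j$ points, then its spectral curve has $j$ singular points. For $j=1$, this is the observation of Hwang and Ramanan. At a very stable bundle, the Hitchin map is finite. Thus, we may count Higgs fields by counting curves on the cotangent surface of $C$, and a family of such curves has dimension at most the geometric genus. We compare the loss of genus with the dimension of the locus of contact, in the spirit of the theory of weakly defective varieties \cite{CC}. Reducible and non-reduced spectral curves account for most of the work.

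At other bundles, the Hitchin map need not be finite, and secant varieties can be defective. There, we use a semistability property of the variety of Hecke tangents: its dimension cannot drop too much under linear projections. This determines the length of the chains only up to an additive constant, but that constant is independent of the curve and of its genus.

Section~1 contains the facts on secant varieties and spectral curves which we need. In Section~2, we introduce Hecke curves, state the main result, and prove it. Section~3 compares the bounds with examples.

\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\C$. The curve $C$ is smooth, projective, and connected, of genus $g\ge2$, with canonical bundle $K$. We set $\kappa:=g-1$.
\item $G$ is a simple, simply connected algebraic group with Lie algebra $\g$, dimension $d$, and dual Coxeter number $h$. We fix a non-degenerate invariant form $\langle\,,\rangle$ on $\g$.
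\item $\Omin\subset\g$ is the minimal non-zero nilpotent orbit. It has dimension $2h-2$ \cite{Wa}. For $G=\SL_r$, one has $h=r$, and $\Omin$ consists of the nilpotent matrices of rank one.
\item $\B$ is either the stack of principal $G$-bundles on $C$, or the stack of vector bundles $E$ of rank $r\ge 2$ with an isomorphism $\det E\cong\Lambda$. In the second case, $G=\SL_r$, and $\ad E$ is the bundle of traceless endomorphisms. In both cases, $\B$ is smooth and irreducible of dimension $n:=d\kappa$.
\item A bundle $E$ is semistable if and only if the vector bundle $\ad E$ is. The reader may take this as the definition.
\end{itemize}

\section{Preliminaries}

\subsection{Secant cones}
Let $T\ne0$ be a finite dimensional vector space and $\Xi\subset T$ an irreducible closed cone which spans $T$. The \emph{$j$-th secant cone} $\Sigma_j$ is the closure of the set of sums of $j$ elements of $\Xi$. We let $\ell(\Xi)$ be the least $j$ with $\Sigma_j=T$.

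For general points $\xi_0,\xi_1,\dots$ of $\Xi$, denote by $T_0,T_1,\ldots\subset T$ the tangent spaces of $\Xi$ at these points. Generic smoothness of the addition map gives Terracini's lemma:
\begin{equation}\label{Terr}
\dim\Sigma_j=\dim(T_1+\cdots+T_j).
\end{equation}

The argument in the next proof is the stationarity argument of \AA dlandsvik \cite{Ad} and of Taveira Blomenhofer and Casarotti \cite{TC}. The latter authors work with cones in irreducible representations. We use a numerical hypothesis instead.

\begin{Prop}\label{Stat}
Let $A$ be a real number, such that
$$
\dim Q\le A\cdot\dim\overline{\pi(\Xi)}
$$
for every linear surjection $\pi\colon T\lra Q$. Then $\ell(\Xi)\le\lfloor A\rfloor+\dim\Xi-1$.
\end{Prop}

\begin{proof}
Note that $A\ge 1$. By (\ref{Terr}),
$$
a_j:=\dim\Sigma_j-\dim\Sigma_{j-1}=\dim\Xi-\dim\bigl(T_0\cap(T_1+\cdots+T_{j-1})\bigr).
$$
This sequence is non-increasing. If $a_{j+1}=0$, then $T_1+\cdots+T_j$ contains a general point of $\Xi$, so that $\Sigma_j=T$.

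We claim that $a_j=a_{j+1}>0$ implies $j+1\le A$. Under this assumption,
$$
N:=T_0\cap(T_1+\cdots+T_j)=T_0\cap(T_1+\cdots+T_{j-1}).
$$
View $N$ as a rational map from $\Xi^{j+1}$ to a Grassmannian. It does not depend on $\xi_j$. By symmetry, it depends on none of $\xi_1,\dots,\xi_j$, and we write $N=N(\xi_0)$. Let $W$ be the span of all the spaces $N(\xi_0)$. Then $W$ is contained in the sum of $j-1$ general tangent spaces. In particular, $T_0\cap W=N(\xi_0)$.

Let $\pi\colon T\lra Q:=T/W$ be the projection. We find
$$
\dim\overline{\pi(\Xi)}=\dim\pi(T_0)=a_j.
$$
Moreover, each of $T_0,\dots,T_j$ meets the sum of the others inside $W$, and this sum contains $W$. Therefore, $\pi(T_0)+\cdots+\pi(T_j)$ is a direct sum. This gives $(j+1)a_j\le\dim Q\le Aa_j$, as claimed.

Thus, from $j=\lfloor A\rfloor$ on, the sequence $a_j$ decreases strictly until it is zero. Since $a_j\le\dim\Xi$, we have $a_{\lfloor A\rfloor+\dim\Xi}=0$.
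\end{proof}

The hypothesis will be checked with the help of a standard fact.

\begin{Lem}\label{Aver}
Let $V,W\subset\g$ be linear subspaces. Then there is a $\gamma\in G$ with
$$
\dim(\gamma V\cap W)\le\frac{\dim V\cdot\dim W}{d}.
$$
\end{Lem}

\begin{proof}
Choose a hermitian product on $\g$ which is invariant under a maximal compact subgroup, and write $P_V$ for the orthogonal projection onto $V$. By Schur's lemma, the average of $P_{\gamma V}$ over that subgroup is $(\dim V/d)\cdot\mathrm{id}$. Hence, the average of $\tr(P_{\gamma V}P_W)$ is $\dim V\dim W/d$. Finally, $\tr(P_{\gamma V}P_W)\ge\dim(\gamma V\cap W)$.
\end{proof}

\subsection{Spectral curves}\label{Spec}
Let $\mathbb T$ be the total space of $K$. It is a smooth surface with trivial canonical bundle. The characteristic polynomial of a Higgs field $\phi\colon E\lra E\otimes K$ on a vector bundle of rank $r$ defines a projective curve $S\subset\mathbb T$ of degree $r$ over $C$, the \emph{spectral curve} (see \cite{BNR}). We write
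$$
S=\sum_{\alpha=1}^c m_\alpha S_\alpha,
$$
with distinct integral curves $S_\alpha$ of degree $r_\alpha$ over $C$. The curve $S_\alpha$ is defined by a monic factor of the characteristic polynomial. Its arithmetic genus is $r_\alpha^2\kappa+1$, and $S_\alpha\cdot S_\beta=2\kappa r_\alpha r_\beta$. We set
$$
r':=\sum_\alpha r_\alpha,\qquad t:=r-r',\qquad P:=2\sum_{\alpha<\beta}r_\alpha r_\beta .
$$
For given $r'$ and $c$, the number $P$ is smallest when all but one of the $r_\alpha$ equal one. Thus,
\begin{equation}\label{Pbound}
r^2=\sum_\alpha r_\alpha^2+P+t(r+r'),\qquad P\ge(c-1)(2r'-c).
\end{equation}

For a point $q\in\mathbb T$, let $\delta(q)$ be the sum of the $\delta$-invariants of the individual curves $S_\alpha$ at $q$, and let $J(q):=\sum_{\alpha<\beta}(S_\alpha\cdot S_\beta)_q$. Then
\begin{equation}\label{Jsum}
\sum_q J(q)=\kappa P.
\end{equation}

\begin{Lem}\label{Sev}
Let $Y\subset\bigoplus_{i=2}^rH^0(K^{\otimes i})$ be an irreducible variety of traceless characteristic polynomials. With the above notation for a general member of $Y$,
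$$
\dim Y\le (r^2-1)\kappa+c-1-\kappa\bigl(P+t(r+r')\bigr)-\sum_q\delta(q).
$$
\end{Lem}

\begin{proof}
Consider an irreducible family of pairwise distinct integral projective curves on a smooth surface. Its dimension is at most $h^0(\mathcal N/\text{torsion})$, where $\mathcal N$ is the normal sheaf of the map from the normalization of a general member to the surface (\cite{AC}; see also \cite{HM}, Section~3B). On $\mathbb T$, the sheaf $\mathcal N/\text{torsion}$ is a subsheaf of the canonical bundle of the normalization. So, the dimension is at most the geometric genus.

After a generically finite base change, the components $S_\alpha$ are defined over $Y$. We translate all of them by the same form $\omega\in H^0(K)$. This changes the trace by $r\omega$, so that we obtain a family of $c$-tuples of integral curves of dimension $\dim Y+g$. Therefore,
$$
\dim Y+g\le\sum_\alpha(r_\alpha^2\kappa+1)-\sum_q\delta(q).
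$$
Now, use (\ref{Pbound}).
\end{proof}

\section{Chains of Hecke curves}

\subsection{Hecke curves and their tangents}

\subsubsection*{Hecke curves}
Let $E$ be a point of $\B$. Choose a point $z\in C$, a coordinate $u$ centered at $z$, a trivialization of $E$ near $z$, and an element $e\in\Omin$. For $a\in\C$, we reglue $E$ at $z$ by means of $\exp(ae/u)$. In the affine Grassmannian $G(\C(\!(u)\!))/G(\C[[u]])$, the closure of the set of these points is a projective line. It is a $G$-translate of the Schubert curve which belongs to the affine simple root. So, we get a morphism
$$
\Pe_1\lra\B,\qquad 0\longmapsto E.
$$
This is a \emph{Hecke curve through $E$}. Up to parameterization, it depends only on $z$ and on the line in $(\ad E)_z$ spanned by $e$. The pairs $(z,[e])$ form a smooth irreducible projective variety $\mathbb H_E$ of dimension $2h-2$.

For vector bundles, one recovers the curves of \cite{NR2}. Indeed, the kernel and the image of $e$ define elementary modifications $E_-\subset E\subset E_+$ at $z$, and the Hecke curve consists of the bundles strictly between $E_-$ and $E_+$.

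We say that $E'$ is \emph{reached from $E$ in $j$ steps}, if there are bundles $E=E_0,E_1,\dots,E_j=E'$, such that $E_i$ lies on a Hecke curve through $E_{i-1}$, $i=1,\dots,j$. No stability condition is imposed along the way. The choices involved are parameterized by a variety of dimension $j(2h-1)$.

\subsubsection*{Level and multiplicity}
The Hecke curves form a connected family. Hence, a line bundle on $\B$ has the same degree on all of them. We call this degree the \emph{level} of the line bundle and of its divisors. The positive generator of the Picard group of the stack of $G$-bundles has level one \cite{Fa}. The ample generator $\Theta$ of the Picard group of $\SU_C(r,\Lambda)$ has level $r/\gcd(r,\deg\Lambda)$ \cite{DN}.

Given $E$, choose a smooth chart $(B,0)\lra\B$ with $0\longmapsto E$ whose Kodaira--Spencer map $T_0B\lra H^1(\ad E)$ is bijective. For an effective divisor $D$ on $\B$, we let $\mult_ED$ be the multiplicity of its pullback to $B$ at $0$. For a stable vector bundle, this agrees with the multiplicity on the moduli space.

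\subsubsection*{The cone of Hecke tangents}
The tangent vector of the above Hecke curve at $0$ is the class of the principal part $e/u$ in $H^1(\ad E)$. Under Serre duality, it is the linear form
$$
H^0(\ad E\otimes K)\lra\C,\qquad \phi\longmapsto\langle\phi(z),e\rangle .
$$
Here and below, $K$ is trivialized by $du$. Let $\Xi_E\subset H^1(\ad E)$ be the closure of the set of all these vectors. It is an irreducible cone of dimension at most $2h-1$. It spans $H^1(\ad E)$, because $\Omin$ spans $\g$. We denote its secant cones by $\Sigma_j(E)$ and set $\ell(E):=\ell(\Xi_E)$.

The tangent space of $\Omin$ at $e$ is $[\g,e]$. Thus, the function $(z,e)\longmapsto\langle\phi(z),e\rangle$ has vanishing differential at $(z,e)$, if and only if
\begin{equation}\label{Tang}
[\phi(z),e]=0\qquad\text{and}\qquad\langle\phi'(z),e\rangle=0.
\end{equation}
For $\xi=(z,[e])\in\mathbb H_E$, let $U(\xi)\subset H^0(\ad E\otimes K)$ be the subspace defined by (\ref{Tang}). By generic smoothness and (\ref{Terr}), we have, for general $\xi_1,\dots,\xi_j\in\mathbb H_E$,
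\begin{equation}\label{Codim}
\operatorname{codim}\Sigma_j(E)=\dim\bigl(U(\xi_1)\cap\cdots\cap U(\xi_j)\bigr).
\end{equation}

\subsection{The main result}
Recall that the very stable bundles form a dense open subset of $\SU_C(r,\Lambda)$ \cite{La}.

\begin{Thm}\label{Main}
{\rm i)} Let $E$ be a very stable vector bundle of rank $r\ge2$ with determinant $\Lambda$, and $n=(r^2-1)(g-1)$.
\begin{enumerate}
\item[\rm 1.] For every $j\ge1$, one has $\dim\Sigma_j(E)=\min\{\,n,\ j(2r-1)\,\}$.
\item[\rm 2.] The stable bundles which are reached from $E$ in $j$ steps form a subset of $\SU_C(r,\Lambda)$ of the same dimension. In particular, the number of steps needed to reach a general bundle is exactly $\lceil n/(2r-1)\rceil$.
\item[\rm 3.] Every effective divisor $D$ of level $k$ satisfies
$$
\mult_ED\le k\left\lceil\frac{(r^2-1)(g-1)}{2r-1}\right\rceil .
$$
\end{enumerate}

{\rm ii)} Let $G$ be arbitrary and $E$ any semistable point of $\B$. Then both $\ell(E)$ and the number of steps needed to reach a general bundle from $E$ lie between
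$$
\frac{(g-1)\dim G}{2h-1}\qquad\text{and}\qquad \left\lfloor\frac{g\dim G}{2h-1}\right\rfloor+2h-2.
$$
Every effective divisor $D$ of level $k$ satisfies
$$
\mult_ED\le k\left(\left\lfloor\frac{g\dim G}{2h-1}\right\rfloor+2h-2\right).
$$
\end{Thm}

\subsection{The proof of the main result}

\subsubsection{From secant cones to chains and divisors}
At a general point of a Fano manifold, the link between secant varieties and chains is due to Hwang and Kebekus \cite{HK}. In our situation, it is available at every point, because modifications at distinct points of $C$ may be performed simultaneously.

\begin{Prop}\label{Link}
Let $E$ be a point of $\B$ and $(B,0)$ a chart as above.

{\rm i)} The set $Z_j\subset B$ of points whose bundles are reached from $E$ in $j$ steps has dimension at least $\dim\Sigma_j(E)$.

{\rm ii)} Every effective divisor $D$ of level $k$ satisfies $\mult_ED\le k\cdot\ell(E)$.
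\end{Prop}

\begin{proof}
Take $j$ Hecke curves through $E$ which belong to distinct points of $C$, and let $v$ be the sum of their tangent vectors. The vectors $v$ which arise in this way are dense in $\Sigma_j(E)$. Regluing at all $j$ points defines a morphism $(\Pe_1)^j\lra\B$. Let $f\colon\Pe_1\lra\B$ be its restriction to the diagonal. Then:
\begin{itemize}
\item $f(0)=E$, and the tangent vector of $f$ at $0$ is $v$,
\item every bundle $f(a)$ is reached from $E$ in $j$ steps,
\item a line bundle of level $k$ pulls back under $f$ to one of degree $jk$.
\end{itemize}
Since the chart is smooth, the analytic germ of $f$ at $0$ lifts to $(B,0)$, with tangent vector $v$.

The lifted germ lies in the constructible set $Z_j$. So, the tangent cone of $\overline Z_j$ at $0$ contains $\Sigma_j(E)$. This proves i).

For ii), take $j=\ell(E)$. The leading form of a local equation of $D$ is a non-zero polynomial of degree $\mult_ED$ on $H^1(\ad E)$. We may choose $v$ outside its zero set. Then the section which defines $D$ pulls back to a section of $\mathcal O_{\Pe_1}(jk)$ with a zero of order exactly $\mult_ED$.
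\end{proof}

\subsubsection{The locus of contact}
In this step and the following two, $E$ is a vector bundle of rank $r$. Fix $\phi\in H^0(\ad E\otimes K)$, and use the notation of Section~\ref{Spec} for its spectral curve $S$. We have to estimate the dimension of the closed set
$$
\Gamma:=\{\,\xi\in\mathbb H_E\mid\phi\in U(\xi)\,\}.
$$
Let $\xi=(z,[e])\in\Gamma$. We write $e=v\otimes\eta$, with a vector $v$ and a linear form $\eta$ satisfying $\eta(v)=0$. The first equation in (\ref{Tang}) says that $\phi(z)v=\lambda v$ and $\eta\circ\phi(z)=\lambda\eta$ for some $\lambda$. So, $\xi$ determines a point $q=(z,\lambda)$ of $S$. Let $\Gamma_q\subset\Gamma$ be the closed subset of the elements which determine $q$.

\begin{Lem}\label{Loc}
Assume $\Gamma_q\neq\varnothing$, and let $M$ be the multiplicity of $S$ at $q$. Then one of the following holds.
\begin{enumerate}
\item[\rm (a)] $\dim\Gamma_q\le2M-4$.
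\item[\rm (b)] $\dim\Gamma_q=2M-3$, and there is a point on the exceptional curve of the blow up of $q$ at which the strict transform of each $S_\alpha$ has the multiplicity $\mult_qS_\alpha$.
\end{enumerate}
In particular, $M\ge2$.
\end{Lem}

\begin{proof}
Set $A:=\phi(z)-\lambda$ and $a:=\dim\ker A$. The identity and $\phi'(z)$ induce maps
$$
B_0,B_1\colon\ker A\lra\coker A,
$$
and
$$
\Gamma_q=\bigl\{\,([v],[\eta])\mid v\in\ker A,\ \eta\in(\coker A)^\vee,\ \eta(B_0v)=\eta(B_1v)=0\,\bigr\}\subset\Pe_{a-1}\times\Pe_{a-1}.
$$
Let $(u,y)$ be the coordinates on $\mathbb T$ centered at $q$ in which $S$ has the equation $\det(\phi(u)-\lambda-y)=0$. Choose bases of the source and the target in which $A$ is the direct sum of an identity matrix and the zero matrix of size $a$. Eliminating the invertible block, we see that $S$ is locally given by $\det R=0$, where $R$ is an $(a\times a)$-matrix of the form
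$$
R=uB_1-yB_0+(\text{terms of order}\ge2).
$$
In particular, $M\ge a$. If $M>a$, then $\dim\Gamma_q\le2a-2\le2M-4$.

Suppose $M=a$. Then some linear combination $B$ of $B_0$ and $B_1$ is invertible. Since $\Gamma_q\ne\varnothing$, we have $a\ge2$, and $\eta(Bv)=0$ defines a smooth irreducible hypersurface. If $B_0$ and $B_1$ are linearly independent, $\Gamma_q$ is a proper closed subset of this hypersurface, and (a) holds.

Otherwise, $\Gamma_q$ is the whole hypersurface, so that $\dim\Gamma_q=2M-3$. The linear part of $R$ is then $wB$, for a non-zero linear form $w$. Complete $w$ to a coordinate system $(s,w)$, and substitute $w=sw'$. We obtain $R=s(w'B+sR')$, with a regular matrix $R'$. The strict transform of $S$ has the equation $\det(w'B+sR')=0$. Its multiplicity at $s=w'=0$ is at least $M$. The multiplicity of a component cannot go up in a blow up. Hence, it stays the same for every component.
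\end{proof}

\begin{Lem}\label{Cont}
Let $\xi\in\Gamma_q$, and set $x:=1+\dim_\xi\Gamma$.

{\rm i)} If $S$ is reduced, then $x\le\delta(q)+J(q)$.

{\rm ii)} In general, $x\le\delta(q)+\frac12J(q)+\nu$, where $\nu:=2t+\max\{\,1,c/2\,\}$.
\end{Lem}

\begin{proof}
Choose a component of $\Gamma$ of maximal dimension through $\xi$. First, assume that it dominates $C$. Over a general point of $C$, the multiplicities of $S$ are the numbers $m_\alpha\le t+1$. Lemma~\ref{Loc} shows that $t\ge1$ and that
$$
x\le 2+\bigl(2(t+1)-3\bigr)=2t+1\le\nu .
$$
So, ii) holds, and this case does not occur in i).

Otherwise, the component lies in $\Gamma_q$. Set $\mu_\alpha:=\mult_qS_\alpha$ and $\mu:=\sum\mu_\alpha$. Since $\mu_\alpha\le r_\alpha$, we have $M\le\mu+t$. Let $\varepsilon:=1$ in Case (a) and $\varepsilon:=2$ in Case (b). Lemma~\ref{Loc} and the formulas for $\delta$-invariants and intersection numbers in terms of infinitely near points give
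$$
x\le2t+2\mu-4+\varepsilon,\qquad
\delta(q)\ge\varepsilon\sum_\alpha\binom{\mu_\alpha}2,\qquad
J(q)\ge\varepsilon\sum_{\alpha<\beta}\mu_\alpha\mu_\beta .
$$
Thus, $\delta(q)+J(q)\ge\varepsilon\binom\mu2\ge2\mu-4+\varepsilon$. This proves i).

For ii), we use
$$
\delta(q)+\frac12J(q)\ge\frac\varepsilon4\Bigl(\mu^2-2\mu+\sum_\alpha\mu_\alpha^2\Bigr).
$$
Let $\varepsilon=1$. From $(\mu_\alpha-1)(\mu_\alpha-2)\ge0$, we get $\sum\mu_\alpha^2\ge3\mu-2c$. The right hand side is therefore at least
$$
\frac{\mu^2+\mu}4-\frac c2=2\mu-3-\frac c2+\frac{(\mu-3)(\mu-4)}4\ge2\mu-3-\frac c2 .
$$
If $\varepsilon=2$, then $\sum\mu_\alpha^2\ge\mu$ shows that it is at least $\binom\mu2\ge(2\mu-2)-1$. In both cases, ii) follows.
\end{proof}

\subsubsection{A numerical lemma}
The next inequality will take care of almost all spectral curves which are not integral.

\begin{Lem}\label{Num}
Assume that either $t=0$ and $2\le c\le r-1$, or $t\ge1$ and $r'\ge2$. Then $\nu\le2r-1$, and
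$$
c-1+\frac{n\nu}{2r-1}-\kappa\Bigl(\frac P2+t(r+r')\Bigr)<1.
$$
\end{Lem}

\begin{proof}
We have $\nu\le2t+r'\le2r-2$. Set
$$
\theta:=\frac{r^2-1}{2r-1}<\frac{2r+1}4 .
$$
By (\ref{Pbound}) and $\kappa\ge1$, it suffices to prove that
$$
F:=\frac{(c-1)(2r'-c)}2+t(r+r')-\theta\nu-\max\{\,0,c-2\,\}
$$
is positive.

Let $t=0$, so that $r'=r\ge3$ and $\nu=c/2$. Then $F$ is a concave function of $c$ on $[2,r-1]$. For $c=2$, its value is $r-1-\theta>0$. For $c=r-1$, we get
$$
2F>(r-2)(r+1)-\frac{(r-1)(2r+1)}4-2(r-3)=\frac{2r^2-11r+17}4>0.
$$

Let $t\ge1$. We note that $t(r+r')-2t\theta>t(r'-\frac12)$. If $c=1$, then $r$ is a proper multiple of $r'$, so that $t\ge r'\ge2$ and $r\le 2t$. Hence,
$$
F>\frac32t-\theta>\frac32t-\Bigl(t+\frac14\Bigr)>0.
$$
If $c\ge2$, we insert $\theta<(2r'+2t+1)/4$ and find
$$
F>t\Bigl(r'-\frac12-\frac c4\Bigr)+r'\Bigl(\frac{3c}4-1\Bigr)-\frac{c(c-1)}2-\frac{9c}8+2.
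$$
For $t\ge1$ and $r'\ge c$, this expression increases with $t$ and with $r'$. At $t=1$ and $r'=c$, it equals $(2c^2-7c+12)/8>0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{Main} i)}
Let $E$ be very stable. The space $V:=H^0(\ad E\otimes K)$ has dimension $n$. The Hitchin map
$$
\chi\colon V\lra\bigoplus_{i=2}^rH^0(K^{\otimes i})
$$
is given by homogeneous polynomials whose only common zero is the origin. So, it is finite.

Fix $j$, and let $b$ be the codimension of $\Sigma_j(E)$. Clearly, $b\ge n-j(2r-1)$. To prove Assertion~1, we assume $b>0$ and show that $b\le n-j(2r-1)$.

By (\ref{Codim}), the spaces $U(\xi_1)\cap\cdots\cap U(\xi_j)$ form a vector bundle $I$ of rank $b$ over a dense open subset of $\mathbb H_E^j$. It is irreducible, and
$$
\dim I=j(2r-2)+b.
$$
Let $(\xi_1,\dots,\xi_j,\phi)$ be a general point of $I$. The points $z_1,\dots,z_j\in C$ below the $\xi_i$ are then general. In particular, the points $q_1,\dots,q_j$ which the $\xi_i$ determine on the spectral curve $S$ of $\phi$ are distinct. Since $b>0$, the field $\phi$ is non-zero and, thus, not nilpotent. As it is traceless, this implies $r'\ge2$.

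The fibre of the projection $I\lra V$ over $\phi$ is contained in $\Gamma^j$. Set $x_i:=1+\dim_{\xi_i}\Gamma$, and let $Y$ be the closure of the image of $I$ in the target of $\chi$. Since $\chi$ is finite,
$$
\dim I\le\dim Y+\sum_{i=1}^j(x_i-1).
$$
Together with Lemma~\ref{Sev}, this yields
\begin{equation}\label{Delta}
b\le n-j(2r-1)+\Delta,\qquad
\Delta:=c-1-\kappa\bigl(P+t(r+r')\bigr)+\sum_{i=1}^j\bigl(x_i-\delta(q_i)\bigr).
\end{equation}
There are three cases.

\emph{The curve $S$ is integral.} Then $c=1$, and $t$, $P$, and $J$ vanish. Lemma~\ref{Cont}~i) gives $\Delta\le0$.

\emph{The curve $S$ has $r$ distinct components.} These are the graphs of $1$-forms $\omega_1,\dots,\omega_r$, and $P=r(r-1)$. A non-zero $1$-form has at most $g-1$ zeros, counted with multiplicities, among the general points $z_1,\dots,z_j$. We apply this to the forms $\omega_\alpha-\omega_\beta$ and obtain $\sum_iJ(q_i)\le\kappa P/2$. By Lemma~\ref{Cont}~i),
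$$
\Delta\le r-1-\frac{\kappa r(r-1)}2\le0.
$$

\emph{All other curves.} Now, the hypothesis of Lemma~\ref{Num} is satisfied. Put $j_0:=n/(2r-1)$. Lemma~\ref{Cont}~ii), Equation~(\ref{Jsum}), and Lemma~\ref{Num} give
$$
\Delta\le c-1+j\nu-\kappa\Bigl(\frac P2+t(r+r')\Bigr)<1+(j-j_0)\nu .
$$
If $j\le j_0$, the integer $\Delta$ is non-positive. If $j>j_0$, then (\ref{Delta}) shows
$$
b<1+(j-j_0)\bigl(\nu-(2r-1)\bigr)\le1,
$$
which contradicts $b>0$.

So, $\Delta\le0$ in every case that occurs, and Assertion~1 is proved. In particular, $\ell(E)=\lceil n/(2r-1)\rceil$.

Since $E$ is stable, the chart $B$ may be taken to be \'etale over $\SU_C(r,\Lambda)$. Proposition~\ref{Link}~i) thus bounds the dimension in Assertion~2 from below. The count of parameters in Section~2.1 bounds it from above. Assertion~3 follows from Proposition~\ref{Link}~ii).\qed

\subsubsection{Linear projections of the cone of Hecke tangents}
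We return to an arbitrary group $G$.

\begin{Prop}\label{Proj}
Let $E$ be semistable. Then, for every linear surjection $\pi\colon H^1(\ad E)\lra Q$,
$$
\dim Q\le\frac{gd}{2h-1}\cdot\dim\overline{\pi(\Xi_E)}.
$$
\end{Prop}

\begin{proof}
We may assume $Q\ne0$. View $Q^\vee$ as a subspace of $H^0(\ad E\otimes K)$. Let $F\subset\ad E\otimes K$ be the subsheaf which it generates, and set $m:=\rk F$. The bundle $F$ is globally generated, and $\ad E\otimes K$ is semistable of slope $2g-2$. So, all Harder--Narasimhan slopes of $F$ lie in $[0,2g-2]$. A semistable bundle $F'$ with slope in this interval satisfies Clifford's inequality $h^0(F')\le\frac12\deg F'+\rk F'$ (\cite{BGN}, Theorem~2.1). Therefore,
\begin{equation}\label{Cliff}
\dim Q\le h^0(F)\le gm.
\end{equation}

Let $z\in C$ be general, and identify the fibre of $\ad E\otimes K$ at $z$ with $\g$. The evaluation map $Q^\vee\lra\g$ has rank $m$. Its transpose $p\colon\g\lra Q$ has a kernel $W$ of dimension $d-m$, and $p(\Omin)\subset\pi(\Xi_E)$. The tangent spaces of $\Omin$ are the translates of one subspace of dimension $2h-2$. By Lemma~\ref{Aver}, one of them meets $W$ in dimension at most $(2h-2)(d-m)/d$. Hence,
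$$
\dim\overline{p(\Omin)}\ge\frac{(2h-2)m}d .
$$

If $\dim Q=m$, this implies the assertion, because $g(2h-2)\ge2h-1$. If $\dim Q>m$, then $p(\Omin)$ does not span $Q$, whereas the irreducible variety $\overline{\pi(\Xi_E)}$ does. In that case,
$$
\dim\overline{\pi(\Xi_E)}\ge1+\frac{(2h-2)m}d\ge\frac{(2h-1)m}d,
$$
and we conclude with (\ref{Cliff}).
\end{proof}

\subsubsection{Proof of Theorem~\ref{Main} ii)}
Propositions~\ref{Proj} and~\ref{Stat}, together with $\dim\Xi_E\le2h-1$, give
$$
\ell(E)\le\left\lfloor\frac{gd}{2h-1}\right\rfloor+2h-2.
$$
By Proposition~\ref{Link}, a general bundle is reached in $\ell(E)$ steps, and the multiplicities are bounded as stated. Conversely, if a general bundle is reached in $j$ steps, then a variety of dimension $j(2h-1)$ dominates the moduli space of semistable bundles. Since that space has dimension $d(g-1)$, the lower bound follows.\qed

\section{Examples}
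We spell out some special cases and examine how far the bounds can be improved.

\subsection{Small ranks}
Let $E$ be very stable. For $r=2$, Theorem~\ref{Main} gives $\ell(E)=g-1$. This is the case considered by Hwang and Kebekus at a general point. The next values are
$$
\left\lceil\frac{8(g-1)}5\right\rceil,\qquad
\left\lceil\frac{15(g-1)}7\right\rceil,\qquad
\left\lceil\frac{8(g-1)}3\right\rceil\qquad\text{for } r=3,4,5.
$$
For instance, if $\deg\Lambda$ is not divisible by three, every $D\in|m\Theta|$ on the Fano manifold $\SU_C(3,\Lambda)$ satisfies $\mult_ED\le3m\lceil8(g-1)/5\rceil$.

For $g=r=2$, the moduli space is $\Pe_3$ in even degree and an intersection of two quadrics in $\Pe_5$ in odd degree \cite{NR1}. The hyperplane class has level one and two, respectively. Planes through $E$ in the first case, and tangent hyperplane sections in the second, attain the bound of Theorem~\ref{Main}~i).

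\subsection{The trivial bundle on a hyperelliptic curve}\label{Hyp}
Let $C$ be hyperelliptic, and choose a line bundle $N$ of degree $g-1$ with $h^0(N)=\lfloor(g+1)/2\rfloor$. On the stack of $\SL_r$-bundles, consider
$$
D_N:=\{\,E\mid H^0(E\otimes N)\ne0\,\},
$$
with its determinantal structure. A general sum of $r$ line bundles of degree zero with trivial product does not lie in $D_N$. So, $D_N$ is a divisor. It belongs to the inverse of the determinant of cohomology, which has level one. Locally, it is the determinant of a square matrix whose corank at $E$ is $h^0(E\otimes N)$. At the trivial bundle $E_0$, we find
$$
\mult_{E_0}D_N\ge r\left\lfloor\frac{g+1}2\right\rfloor\ge\frac r2\cdot g.
$$
The coefficient of $g$ in Theorem~\ref{Main}~ii) is
$$
\frac{r^2-1}{2r-1}=\frac r2\Bigl(1+\frac{r-2}{r(2r-1)}\Bigr)\le\frac{15}{14}\cdot\frac r2 .
$$
In the multiplicity bound, this coefficient is therefore optimal for $r=2$, and it is within the factor $15/14$ of the optimal one for every $r$. We do not know the optimal coefficient for $r\ge3$.

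\begin{Rem}
Let $r=2$ and $g$ be odd. Then $h^1(\ad E_0)=3g$ and $\dim\Xi_{E_0}=3$, so that one would expect $\ell(E_0)=g$. However, Proposition~\ref{Link} applied to $D_N$ shows $\ell(E_0)\ge g+1$. Thus, secant cones may be defective at semistable bundles, and some additive term in Theorem~\ref{Main}~ii) is necessary.
\end{Rem}

\subsection{Symplectic bundles}
For $G=\Sp_{2m}$, one has $d=m(2m+1)$ and $2h-1=2m+1$. Theorem~\ref{Main}~ii) reads
$$
\mult_ED\le km(g+2),
$$
for every semistable symplectic bundle $E$ and every effective divisor $D$ of level $k$.

The minimal nilpotent elements of $\mathfrak{sp}_{2m}$ have rank one. So, Hecke curves for $\Sp_{2m}$ are Hecke curves for $\SL_{2m}$, and pulling back preserves the level. The divisor $D_N$ of Section~\ref{Hyp} does not contain a general bundle of the form $\bigoplus_{i=1}^m(L_i\oplus L_i^{-1})$ with $\deg L_i=0$. Hence, it pulls back to a divisor of level one on the stack of symplectic bundles. For odd $g$, its multiplicity at the trivial bundle is at least $m(g+1)$. The leading term $kmg$ of our bound is thus optimal for all $m$ and all $k$.

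\begin{thebibliography}{BGN}

\bibitem{Ad} B.~\AA dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J.\ reine angew.\ Math.\ {\bf 392} (1988), 16--26.

\bibitem{AC} E.~Arbarello, M.~Cornalba, \emph{Su una congettura di Petri}, Comment.\ Math.\ Helv.\ {\bf 56} (1981), 1--38.

\bibitem{BNR} A.~Beauville, M.S.~Narasimhan, S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J.\ reine angew.\ Math.\ {\bf 398} (1989), 169--179.

\bibitem{BGN} L.~Brambila-Paz, I.~Grzegorczyk, P.E.~Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J.\ Algebraic Geom.\ {\bf 6} (1997), 645--669.

\bibitem{CR} I.~Cheltsov, J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem{CC} L.~Chiantini, C.~Ciliberto, \emph{Weakly defective varieties}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 354} (2002), 151--178.

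\bibitem{DN} J.-M.~Drezet, M.S.~Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent.\ Math.\ {\bf 97} (1989), 53--94.

\bibitem{EL} L.~Ein, R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J.\ Amer.\ Math.\ Soc.\ {\bf 10} (1997), 243--258.

\bibitem{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J.\ Eur.\ Math.\ Soc.\ {\bf 5} (2003), 41--68.

\bibitem{HM} J.~Harris, I.~Morrison, \emph{Moduli of Curves}, Springer 1998.

\bibitem{HK} J.-M.~Hwang, S.~Kebekus, \emph{Geometry of chains of minimal rational curves}, J.\ reine angew.\ Math.\ {\bf 584} (2005), 173--194.

\bibitem{HR} J.-M.~Hwang, S.~Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 37} (2004), 801--817.

\bibitem{Ko} J.~Koll\'ar, \emph{Shafarevich Maps and Automorphic Forms}, Princeton University Press 1995.

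\bibitem{La} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math.\ J.\ {\bf 57} (1988), 647--671.

\bibitem{Na} A.M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J.\ Amer.\ Math.\ Soc.\ {\bf 4} (1991), 681--692.

\bibitem{NR1} M.S.~Narasimhan, S.~Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann.\ Math.\ {\bf 89} (1969), 14--51.

\bibitem{NR2} M.S.~Narasimhan, S.~Ramanan, \emph{Geometry of Hecke cycles}~I, in \emph{C.P.~Ramanujam --- A Tribute}, Springer 1978, 291--345.

\bibitem{Su} X.~Sun, \emph{Minimal rational curves on moduli spaces of stable bundles}, Math.\ Ann.\ {\bf 331} (2005), 925--937.

\bibitem{TC} A.~Taveira Blomenhofer, A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{Wa} W.~Wang, \emph{Dimension of a minimal nilpotent orbit}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 127} (1999), 935--936.

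\end{thebibliography}
\end{document}
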